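\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\anc}{\mathcal{A}}
\renewcommand{\P}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}

\begin{document}

\title[Non-fixation and persistence in one dimension]{Non-fixation and
  universality of the persistence exponent in one-dimensional
  zero-temperature Ising dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  In zero-temperature Ising dynamics, spins align at random times with
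  the weighted majority of their neighbors. We study this process on
  periodic one-dimensional graphs that have no finite stable set, such
  as finite range ferromagnets on $\Z$.

  From i.i.d.\ spins of any density in $(0,1)$, we show that every spin
  flips infinitely often; in this generality, this was known only at
  density one half.

  We then show that the probability that a spin stays positive up to
  time $t$ decays with a power law exponent, which depends on the model
  only through the limiting density. It therefore equals the exponent
  computed by Derrida, Hakim and Pasquier for the solvable nearest
  neighbor chain. For a symmetric start it is always $3/8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite set $F$, and let $G=(V,E)$ be a connected simple graph on
$V=\Z\times F$, with weights $J\colon E\to(0,\infty)$. We refer to
$\{i\}\times F$ as \emph{cell} $i$. We assume that every edge lies in
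one cell or joins two consecutive cells, and that $G$ and $J$ are
invariant under the shift $i\mapsto i+1$. We call such a weighted graph
a \emph{chain}. Every connected, locally finite, periodic weighted graph
on $\Z$ is a chain, once its vertices are grouped into large enough
cells.

At time $t\geq0$ each vertex $v$ carries a spin
$\sigma_t(v)\in\{-1,+1\}$. The initial spins are independent, and each
is $+1$ with probability $p\in(0,1)$. Write
$h_v(\sigma)=\sum_{w\sim v}J(v,w)\sigma(w)$ and fix $\lambda\in(0,1]$.
Under \emph{zero-temperature Ising dynamics} the spin at $v$ flips at
rate
\begin{align}
  \label{eq:rates}
  \begin{cases}
    1 & \text{if } \sigma(v)h_v(\sigma)<0,\\
    \lambda & \text{if } \sigma(v)h_v(\sigma)=0,\\
    0 & \text{if } \sigma(v)h_v(\sigma)>0.
  \end{cases}
\end{align}
The choice $\lambda=1/2$ gives Glauber dynamics, and $\lambda=1$ gives
Metropolis dynamics. For a fixed vertex $v$ of cell $0$, the
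\emph{persistence probability} is
\begin{align*}
  \pi(t)=\P{\sigma_s(v)=+1\text{ for all }s\leq t}.
\end{align*}

Derrida, Bray and Godr\`eche~\cite{DBG} observed numerically that on the
nearest neighbor chain this probability decays with a non-trivial
exponent. The exponent was then found exactly~\cite{DHP1,DHP2}.
\begin{theorem}[Derrida, Hakim and Pasquier]
  \label{thm:dhp}
  On $\Z$ with equal nearest neighbor weights and $\lambda=1/2$, one has
  $\pi(t)=t^{-\theta(p)+o(1)}$, where
  \begin{align}
    \label{eq:theta}
    \theta(p)=\frac{2}{\pi^2}
    \left(\arccos\frac{2p-1}{\sqrt2}\right)^2-\frac18.
  \end{align}
\end{theorem}
Their parameter is $q=1/p$. See~\cite{FTZ} for a rigorous treatment of
the Pfaffian asymptotics that arise in such problems.

This computation rests on the fact that the dynamics in
Theorem~\ref{thm:dhp} is the voter model, which is dual to coalescing
simple random walks. Adding second neighbor edges, or merely changing
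$\lambda$, destroys the duality. It is natural to ask whether the
exponent survives; see~\cite{BMS} for a survey of persistence exponents.
The closest rigorous result that we know of is the convergence of
non-nearest neighbor coalescing walks, and hence of voter models, to
their Brownian limit~\cite{NRS}. Those models still have a dual, and
convergence in distribution does not by itself control probabilities
that tend to zero.

On general chains even the qualitative behavior has been only partly
understood. A finite nonempty set $S\subset V$ is \emph{stable} if every
vertex of $S$ has more than half of its total edge weight going to $S$.
A stable set whose spins agree never changes. A chain with no stable set
is said to have the \emph{shrink property}. All translation invariant
finite range ferromagnets on $\Z$ have it, as one sees by looking at the
leftmost point of $S$. De Santis~\cite{DS} recently proved, for unit
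weights and $\lambda=p=1/2$, that every spin flips infinitely often if
and only if the shrink property holds. His argument uses the symmetry
between the two signs, and he left the case $p\neq1/2$ open. Note that
$\Z^d$ has no stable set either, and yet for $d\geq2$ all spins fixate
when $p$ is close to one~\cite{FSS}.

We begin by showing that on a chain no bias is strong enough.
\begin{maintheorem}[Non-fixation at every density]
  \label{thm:nonfix}
  Let $G$ be a chain with the shrink property, and let
  $\lambda\in(0,1]$ and $p\in(0,1)$. Then almost surely every spin flips
  infinitely often. Moreover, $\sigma_t$ converges in distribution to
  $\rho\delta_++(1-\rho)\delta_-$ for some
  $\rho=\rho(G,\lambda,p)\in(0,1)$, where $\delta_\pm$ are the point
  masses at the constant configurations.
\end{maintheorem}
By symmetry $\rho=1/2$ when $p=1/2$. In general the dynamics does not
conserve the density. Nor does it coarsen from every initial
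configuration, as the following example shows.
\begin{example}
  \label{ex:trap}
  Join two integers, with unit weight, when their distance is $1$, $2$
  or $4$. This chain has the shrink property. In the alternating
  configuration each spin agrees with four of its six neighbors, and so
  no spin ever flips.
\end{example}

Our main result gives the rate at which spins lose their initial value.
\begin{maintheorem}[Universality of the persistence exponent]
  \label{thm:persistence}
  Under the assumptions of Theorem~\ref{thm:nonfix}, the limit of
  $\log\pi(t)/\log t$ exists and depends only on $\rho$. Consequently
  \begin{align*}
    \pi(t)=t^{-\theta(\rho)+o(1)}.
  \end{align*}
\end{maintheorem}
We do not rederive~\eqref{eq:theta}. Theorem~\ref{thm:dhp} is used only
in the last lines of the proof, to name the common value of the limit.
\begin{corollary}
  On every chain with the shrink property, for every $\lambda\in(0,1]$
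  and for $p=1/2$, a given spin has not flipped by time $t$ with
  probability $t^{-3/8+o(1)}$.
\end{corollary}

Our proof loses a subpolynomial factor, which we believe to be an
artifact.
\begin{conjecture}
  On every chain with the shrink property, $t^{\theta(\rho)}\pi(t)$
  converges to a positive finite limit.
\end{conjecture}
The methods here are one-dimensional. They say nothing about the value
of the exponent on $\Z^2$, or about the question of Nanda, Newman and
Stein~\cite{NNS} of whether spins fixate on $\Z^d$ when $d\geq3$ and
$p=1/2$.

\section{Non-fixation at every density}

From now on $G$ is a chain with the shrink property. Distances and
intervals are measured in cells. The letters $c,C$ denote positive
constants that depend only on $G$, $J$ and $\lambda$, and that may change
from line to line.

We construct the process from four independent Poisson processes of
\emph{marks} at each vertex $v$. Marks of the first kind, of rate
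$\lambda$, set the spin to $+1$ if $h_v\geq0$. Marks of the second kind,
of rate $1-\lambda$, set it to $+1$ if $h_v>0$. The other two kinds act
in the same way with signs reversed. We use the following standard
properties.
\begin{itemize}
\item \emph{Monotonicity.} The trajectory is increasing in the initial
  spins and in the first two kinds of marks, and decreasing in the other
  two. By the Harris inequality, increasing events of the trajectory are
  therefore positively correlated.
\item \emph{Finite speed.} For $t\geq1$, outside an event of probability
  at most $e^{-2t}$, the trajectory of a given cell up to time $t$ is
  determined by the initial spins and marks within distance $Ct$,
  whatever happens further away.
\end{itemize}

An edge is \emph{unsatisfied} if its endpoints disagree, and the
\emph{energy} $H(\sigma)$ is the total weight of the unsatisfied edges.
Flipping $v$ changes it by $\sigma(v)h_v(\sigma)$. A flip is
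\emph{legal} if this change is at most zero, \emph{strict} if it is
negative, and a \emph{tie} if it is zero. Every strict flip lowers the
energy by at least some fixed $\gamma>0$. Checking edge by edge, we have
\begin{align}
  \label{eq:submodular}
  H(\sigma\vee\sigma')+H(\sigma\wedge\sigma')\leq H(\sigma)+H(\sigma').
\end{align}

Let $X(\sigma)$ be the number of negative spins, divided by $|F|$. The
main result of this section says that $X$ is conserved on average, up to
an error that is paid for by energy. It will serve as our substitute for
duality.
\begin{proposition}
  \label{prop:conservation}
  Start the dynamics from a configuration $\eta$ with finitely many
  negative spins. Then for every bounded stopping time $\tau$,
  \begin{align*}
    \big|\E{X(\sigma_\tau)}-X(\eta)\big|\leq C H(\eta).
  \end{align*}
\end{proposition}

\subsection{Walls}

A \emph{kink} is a configuration that is $+1$ far enough to the left and
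$-1$ far enough to the right. Let $\kappa>0$ be the least energy of a
kink, and call a kink \emph{minimal} if its energy is $\kappa$. A
\emph{wall} is a configuration $\pm\alpha$ with $\alpha$ a minimal kink.
Its \emph{position} $x(\alpha)$ is the first cell on which $\alpha$ is
not identically $+1$. Every legal flip of a wall is a tie, produces a
wall, and can be reversed.

That minimal kinks can be moved is due to De
Santis~\cite[Lemma~1]{DS}. We prove the version that we need.
\begin{lemma}
  \label{lem:walls}
  \begin{enumerate}
  \item[(a)] In a minimal kink the all $+1$ cells form a left ray and
    the all $-1$ cells form a right ray. There are at most $W$ cells
    between these rays, for a constant $W\geq1$.
  \item[(b)] There are minimal kinks $(\beta_j)_{j\in\Z}$ with
    $x(\beta_j)\to\pm\infty$ as $j\to\pm\infty$, each obtained from the
    previous one by changing one spin from $-1$ to $+1$.
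  \item[(c)] Any two minimal kinks are joined by a sequence of ties.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) If some spin to the left of an all $+1$ cell is negative, then
  making all the spins on that side positive lowers the energy. The same
  applies to the right of an all $-1$ cell. Since $G$ is connected, a
  cell containing both signs is within bounded distance of an
  unsatisfied edge, and a minimal kink has boundedly many of these.

  (b) Consider a negative stretch of length $N$ in a positive
  background, bounded by two walls. By the shrink property its negative
  spins can be removed one at a time by legal flips. As long as the two
  walls are far apart, each of these is a flip of one of the walls. So
  for large $N$ one wall makes at least $N/3$ consecutive moves. Since
  ties can be reversed and negated, we obtain arbitrarily long strictly
  increasing sequences of minimal kinks that differ by single flips. By
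  (a) there are finitely many minimal kinks up to translation. Hence some
  such sequence ends in a translate of its first term, and we concatenate
  its translates.

  (c) Let $\alpha$ be a minimal kink, and take $i<j$ with
  $\beta_i\leq\alpha\leq\beta_j$. A legal flip from $-1$ to $+1$ stays
  legal when other spins are raised. So the configurations
  $\alpha\vee\beta_l$, $i\leq l\leq j$, lead from $\alpha$ to $\beta_j$
  by legal flips, which are ties by minimality. This holds for all large
  $j$, and ties are reversible.
\end{proof}

The legal flips of a wall at position $x$ take place in $[x-1,x+W]$. As
they are reversible, each changes the position by at most one.

Started from a minimal kink, the dynamics is an irreducible Markov chain
on minimal kinks with symmetric rates. Modulo translations it has
finitely many states, and its stationary law is uniform. Let $y(\alpha)$
be the number of positive spins in cells $\geq0$, minus the number of
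negative spins in cells $<0$, divided by $|F|$. The drift of $y$ is
translation invariant, and pairing each flip with its reverse shows that
its stationary mean is zero. Hence there is a translation invariant
function $\chi$ such that
\begin{align*}
  \psi=y+\chi
\end{align*}
is harmonic for the chain. The difference $\psi-x$ is bounded, and in
particular $\psi$ is not constant. By the martingale functional central
limit theorem, the position of a single wall converges, under diffusive
scaling, to a Brownian motion with some variance $D>0$ per unit time.

\subsection{Hot cells}

Let $B=W+2$. A \emph{block} is an interval of $B$ cells on which the
configuration is constant. A configuration is \emph{simple} on an
interval if it agrees there with a wall; this includes being constant
there. Any $3B$ consecutive cells of a wall contain a block.

We say that cell $i$ is \emph{$m$-hot} if there is a sequence of at most
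$m$ legal flips, all within distance $m$ of $i$, the last of which is
strict. The next lemma says that, next to a block, anything other than a
single wall is hot. Example~\ref{ex:trap} shows that the block is needed.
\begin{lemma}
  \label{lem:hot}
  For every $r$ there is an $m(r)$ such that, if $\sigma$ has a block in
  $[i-r,i+r]$ and $i$ is not $m(r)$-hot, then $\sigma$ is simple on
  $[i-r,i+r]$.
\end{lemma}
\begin{proof}
  We first prove a one-sided statement. Suppose that $\sigma=+1$ on
  $[a-1,a+W]$, and let $b\geq a+W$. Translate the sequence of
  Lemma~\ref{lem:walls}(b) so that $x(\beta_0)=a$, and choose $j$ with
  $x(\beta_j)=b+1$. Let $\tilde\sigma$ equal $\sigma$ on $[a-1,b+W+1]$,
  $+1$ to the left of this interval, and $-1$ to its right. Then
  $\tilde\sigma\geq\beta_0$, and the configurations
  $\tilde\sigma\vee\beta_l$, $0\leq l\leq j$, define a sequence of legal
  flips of distinct vertices in $[a,b+W]$. The same flips can be applied
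  to $\sigma$, with the same energy changes.

  Suppose that none of them is strict. Then
  $H(\tilde\sigma\vee\beta_j)=H(\tilde\sigma)$,
  and~\eqref{eq:submodular} gives
  $H(\tilde\sigma\wedge\beta_j)\leq\kappa$. Thus
  $\tilde\sigma\wedge\beta_j$ is a minimal kink. It agrees with $\sigma$
  on $[a-1,b]$, and so $\sigma$ is simple there. The same argument
  applies to negative blocks and, using the walls $-\beta_{-j}$, to the
  left of a block.

  Now take $m(r)$ large enough to allow the two sequences of flips that
  follow. The leftward statement, applied to the given block, shows that
  $\sigma$ is simple on $[i-r-3B,i-r-1]$. This interval therefore
  contains a block. The rightward statement, applied to that block, shows
  that $\sigma$ is simple on $[i-r,i+r]$.
\end{proof}

If a cell is $m$-hot at time $t$, then with conditional probability at
least $c_m>0$ a strict flip occurs within distance $m$ of it during
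$[t,t+1]$. Indeed, it suffices that the only marks within distance $m+1$
are those that carry out the given sequence. Starting from a
configuration $\eta$ of finite energy there are at most $H(\eta)/\gamma$
strict flips in all, and so
\begin{align}
  \label{eq:hot-finite}
  \E{\int_0^\infty\#\{i: i\text{ is $m$-hot at time }t\}\,dt}
  \leq C_mH(\eta).
\end{align}

For i.i.d.\ initial spins we use the energy per cell as a potential,
together with mass transport. This argument is due to Nanda, Newman and
Stein~\cite{NNS}; see Benjamini, Chan, O'Donnell, Tamuz and
Tan~\cite{BCOTT} for its counterpart on unimodular networks. Split the
weight of each unsatisfied edge equally between its endpoints, and let
$e(t)$ be the expected weight received by cell $0$. By shift invariance,
$e(0)-e(t)$ is the expected total energy drop of the flips made in cell
$0$ up to time $t$. Hence $e$ is non-increasing, and the expected number
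of strict flips in a cell is finite. It follows that for every $m$
\begin{align}
  \label{eq:hot-iid}
  \int_0^\infty\P{0\text{ is $m$-hot at time }t}\,dt<\infty.
\end{align}

\subsection{Proof of Proposition~\ref{prop:conservation}}
\label{sec:conservation}

Let $R=3B$ and $m=m(10R)+1$, and call $[i-R,i+R]$ the \emph{window} of
$i$. We record the following consequence of Lemma~\ref{lem:hot}.
\begin{itemize}
\item[$(*)$] Consider a legal flip in a cell $j$ that is not $m$-hot. If
  $[j-2R,j+2R]$ contains a block before or after the flip, then the
  configuration agrees with a wall on $[j-10R,j+10R]$, and the flip is a
  flip of this wall.
\end{itemize}
Indeed, the flip is a tie, and $j$ is not $m(10R)$-hot before or after
it. So one of the two configurations agrees with a wall on
$[j-10R,j+10R]$, and the other differs from it by a tie.

Define $f_i(\sigma)=0$ if the window of $i$ contains no block. Otherwise
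let $f_i(\sigma)$ be the fraction of negative spins in cell $i$, with one
correction: subtract $s\chi(\alpha)$ if $\sigma$ agrees on the window of
$i$ with a wall $s\alpha$, where $s=\pm1$ and $x(\alpha)=i$. Let
$Y=\sum_if_i$. If $f_i$ differs from the fraction of negative spins then
$\sigma$ is not constant on the window of $i$, and so there is an
unsatisfied edge within bounded distance. Therefore
\begin{align}
  \label{eq:XY}
  |Y(\sigma)-X(\sigma)|\leq CH(\sigma).
\end{align}

Call a wall $s\alpha$ \emph{isolated} in $\sigma$ if $\sigma$ agrees with
it within distance $4R$ of its position. In a wall every window contains
a block, and by Lemma~\ref{lem:walls}(a) the correction appears only at
$i=x(\alpha)$. So a flip $\alpha\to\alpha'$ of an isolated wall changes
$Y$ by $-s(\psi(\alpha')-\psi(\alpha))$. Since $\psi$ is harmonic, the
flips of an isolated wall together contribute zero to the drift of $Y$.

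By $(*)$, any other legal flip that changes $Y$ takes place in an
$m$-hot cell. Each flip changes $Y$ by a bounded amount. Hence the drift
of $Y$ is bounded in absolute value by $C$ times the number of $m$-hot
cells. The total flip rate is always at most $CH(\eta)$, so Dynkin's
formula applies, and~\eqref{eq:hot-finite} gives
$|\E{Y(\sigma_\tau)}-Y(\eta)|\leq CH(\eta)$. The proposition now follows
from~\eqref{eq:XY}, because $H(\sigma_\tau)\leq H(\eta)$.

\subsection{Proof of Theorem~\ref{thm:nonfix}}

We first show that regions without blocks disappear. Let $T_i(t)$ be the
indicator of the event that the window of $i$ contains no block at time
$t$. By $(*)$, a flip that changes $T_i$ takes place in an $m$-hot cell
within distance $R$ of $i$. By~\eqref{eq:hot-iid} the expected number of
such flips is finite, and so $T_i(t)$ converges almost surely.

If $T_i(t)\neq T_{i+1}(t)$ then $i$ is $m$-hot, by Lemma~\ref{lem:hot}.
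So, again by~\eqref{eq:hot-iid}, the limit does not depend on $i$. It is
a shift invariant function of the initial spins and marks, and hence is
almost surely constant. Suppose without loss of generality that
$p\geq1/2$. By monotonicity and symmetry, each spin is $+1$ at time $t$
with probability at least $1/2$. The Harris inequality then gives
$\P{T_0(t)=0}\geq2^{-B|F|}$. Hence the limit is zero.

Next, fix $r\geq R$. By~\eqref{eq:hot-iid} and Lemma~\ref{lem:hot}, there
are times $t_k\to\infty$ at which $\sigma_{t_k}$ is simple on $[-r,r]$
with probability tending to one. Thus
$(2r-1)e(t_k)\leq\kappa+o(1)$. Since $r$ is arbitrary and $e$ is
monotone,
\begin{align}
  \label{eq:energy-zero}
  \lim_{t\to\infty}e(t)=0.
\end{align}

Let $\rho(t)$ be the expected fraction of positive spins in a cell. For
any shift invariant initial law we have
\begin{align}
  \label{eq:density}
  |\rho(t)-\rho(0)|\leq Ce(0)\qquad\text{for all }t.
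\end{align}
To see this, set the spins outside $[-N,N]$ to $+1$, apply
Proposition~\ref{prop:conservation} with $\tau=t$, divide by $2N$, and
let $N\to\infty$, using finite speed. Applying~\eqref{eq:density} to the
law of $\sigma_s$, and using~\eqref{eq:energy-zero}, we find that
$\rho(t)$ has a limit $\rho$. By~\eqref{eq:energy-zero} and the
connectivity of $G$, it follows that $\sigma_t$ converges in distribution
to $\rho\delta_++(1-\rho)\delta_-$.

To see that $\rho>0$, lower the initial configuration by keeping only the
runs of at least $\ell$ consecutive all $+1$ cells, and making every
other spin negative. The resulting law is shift invariant. It has some
density $\rho'>0$, and its energy per cell is at most $C\rho'/\ell$. For
large $\ell$, \eqref{eq:density} and monotonicity give
$\rho\geq\rho'/2$. Exchanging the signs gives $\rho<1$.

Finally, suppose that some spin fixates at $+1$ with positive
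probability. By ergodicity, almost surely some translate of it does. So
for large $k$ the limsup, as $t\to\infty$, of the probability that
$\sigma_t=-1$ on all of $[-k,k]$ is less than $1-\rho$. This contradicts
the convergence in distribution. The same holds for $-1$, and
Theorem~\ref{thm:nonfix} is proved.

\section{The persistence exponent}

In this section we rescale time so that $D=1$. This does not affect the
exponent.

\subsection{Outline}

At late times we expect to see a few distant walls, moving as
annihilating Brownian motions. This suggests that the probability of
staying positive from time $s$ to time $As$ has a universal limit as
$s\to\infty$, and that $\pi(t)$ is roughly a product of $\log t/\log A$
such factors.

There are two gaps in this picture. The first is that many walls
annihilate before the Brownian description applies, and we must show that
this leaves no trace other than the density $\rho$. This is done in
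Section~\ref{sec:invariance}. The second is that the factors are not
independent. In Section~\ref{sec:exponent} we use the Harris inequality
in one direction, and in the other we dominate the process by independent
processes on disjoint space-time regions. Passing from fixed time windows
to an exponent in this manner is familiar from the study of Gaussian
processes; see, e.g.,~\cite{DM}.

\subsection{The continuum model}

We use the Brownian web and its dual~\cite{Arratia,TW,FINR}; all the
facts in this paragraph are standard, and we refer to the
survey~\cite{SSS}. From each point of a countable dense subset of
space-time there start a forward path and a backward path. Each of the
two families is a system of coalescing standard Brownian motions, and a
forward path never crosses a backward path. Backward paths that start in
a compact subset of $\R\times(0,\infty)$ almost surely occupy finitely
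many positions at time $0$. If $u\colon\R\to\{0,1\}$ is a step function
with finitely many jumps, and $U_t(x)$ is the value of $u$ at the time
$0$ position of the backward path from $(x,t)$, then the jumps of $U_t$
perform annihilating Brownian motions.

For $0<a<b$, let $\anc(a,b)$ be the finite set of time $0$ positions of
the backward paths from $(0,t)$, where $t$ ranges over a countable dense
subset of $[a,b]$. The choice of this subset is almost surely immaterial,
since paths from nearby points coalesce with high probability. For a
measurable $u\colon\R\to[0,1]$, set
\begin{align*}
  Q(u;a,b)=\E{\prod_{x\in\anc(a,b)}u(x)}.
\end{align*}
This decreases when $[a,b]$ is enlarged. For a step function as above it
is the probability that $U_a(0)=1$ and that none of the annihilating
Brownian motions visits $0$ during $[a,b]$, because a Brownian motion
that visits $0$ crosses it at once.

We give functions $\R\to[0,1]$ the weak-$*$ topology of $L^\infty$, which
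is the topology of convergence of integrals over bounded intervals. Its
relevance to annihilating Brownian motions is explained in~\cite{HOV}.
\begin{lemma}
  \label{lem:continuum}
  Let $\anc=\anc(a,b)$.
  \begin{enumerate}
  \item[(a)] The map $u\mapsto Q(u;a,b)$ is continuous.
  \item[(b)] $\P{\anc\not\subset[-x,x]}\leq2e^{-x^2/2b}$ for $x>0$.
  \item[(c)] $\E{z^{|\anc\cap I|}}\leq\exp(z|I|/\sqrt{\pi a})$ for
    $z\geq1$ and every bounded interval $I$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Coalescing Brownian motions are independent until they meet. Hence
  on the event $|\anc|=k$ the ordered points of $\anc$ have a density
  $g_k\in L^1(\R^k)$, and $\sum_k\|g_k\|_1=1$. We have
  $Q=\sum_k\int g_k\,u^{\otimes k}$. Each term is continuous, as one sees
  by approximating $g_k$ by linear combinations of product functions.

  (b) If the forward paths from $(\pm x,0)$ do not reach $0$ by time $b$,
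  then $\anc$ lies between their starting points.

  (c) Cut $I$ into $k$ equal intervals. Let $d_j(t)$ be the distance
  between the forward paths from the endpoints of the $j$th interval, and
  let $Z_j$ be the indicator of $d_j(a)>0$. Almost surely, the $j$th
  interval can meet $\anc$ only if $Z_j=1$.

  The conditional expectation of $Z_j$ at time $t<a$ is a bounded
  martingale, and is an increasing function of $d_j(t)$. For $i\neq j$
  the covariation of $d_i$ and $d_j$ is non-increasing: while both are
  positive, they can share only the path that bounds one from the right
  and the other from the left. By It\^o's formula, the product of any
  collection of these martingales is a supermartingale. Hence
  $\E{\prod_{j\in S}Z_j}\leq\prod_{j\in S}\E{Z_j}$ for every $S$. Since
  $\E{Z_j}\leq|I|/(k\sqrt{\pi a})$, we get
  \begin{align*}
    \E{z^{\sum_jZ_j}}=\E{\prod_j\big(1+(z-1)Z_j\big)}
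    \leq\exp\big(z|I|/\sqrt{\pi a}\big).
  \end{align*}
  Let $k\to\infty$ and apply Fatou's lemma.
\end{proof}

\subsection{An invariance principle for configurations of small energy}
\label{sec:invariance}

We scale space by $n$ and time by $n^2$, where $n\to\infty$ need not be
an integer. The \emph{profile} $u^n_t(x)$ is the fraction of positive
spins in cell $\lfloor xn\rfloor$ at time $tn^2$.

We will repeatedly use the following \emph{confinement bound}. Fix
$x,t>0$, and suppose that the initial configuration is constant on a ray,
or on an interval of length at least $3xn$. Then, except with probability
\begin{align}
  \label{eq:confinement}
  2e^{-x^2/2t}+o(1),
\end{align}
no spin of this set at distance more than $xn$ from its ends flips by
time $tn^2$. Indeed, by monotonicity we may place a wall just inside each
end, with the opposite sign outside. These walls move independently while
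they are far apart, and each converges to a Brownian motion.

Call a configuration of finite energy \emph{$r$-sparse} if it is simple
on every interval of $r$ cells, and let $r_0=10R$. An $r_0$-sparse
configuration is a succession of $H/\kappa$ walls, which move
independently as long as it remains $r_0$-sparse. For $r\geq r_0$, the
walls of an $r$-sparse configuration are at least $r/2$ apart, and walls
that are at least $2r$ apart form an $r$-sparse configuration. Let
$\tau_r$ be the first time at which the process is $r$-sparse.
\begin{lemma}
  \label{lem:sparse}
  Start from a configuration $\eta$ of finite energy, and let
  $r_0\leq r\leq L$. Let $\zeta$ be the first time at which the
  configuration fails to be constant on each side of a given interval of
  $L$ cells. Then
  \begin{align*}
    \E{\tau_r}\leq Cr^2H(\eta)
    \qquad\text{and}\qquad
    \E{\tau_r\wedge\zeta}\leq C\big(rL+H(\eta)\big).
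  \end{align*}
\end{lemma}
\begin{proof}
  Consider a state of energy $h$ that is not $r$-sparse. Suppose first
  that it is not $r_0$-sparse, and take the leftmost interval of $r_0$
  cells on which it is not simple. Shifting this interval one cell to the
  left gives an interval that contains a block. By Lemma~\ref{lem:hot}
  some cell is $m(r_0)$-hot, and so a strict flip occurs within one unit
  of time with probability at least $c$.

  Otherwise the state consists of $h/\kappa\geq2$ walls, and the closest
  two are at a distance $d\leq2r$. Before time $\zeta$ we also have
  $d\leq CL/h$. Two independent walls at distance $d$ reach the same
  position within time $d^2$ with probability at least $c$. For large $d$
  this follows from the central limit theorem, and for bounded $d$ from
  irreducibility. Before this happens the configuration must cease to be
  $r_0$-sparse. So a strict flip occurs within time $d^2+1$ with
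  probability at least $c$.

  By the Markov property, the expected time for which the energy keeps a
  value $h$ is at most $Cr^2$ before $\tau_r$, and at most
  $C\min(r,L/h)^2+C$ before $\tau_r\wedge\zeta$. The energy takes at most
  one value in each interval $(j\gamma,(j+1)\gamma]$. Summing over
  $0\leq j<H(\eta)/\gamma$ gives both bounds.
\end{proof}

\begin{lemma}
  \label{lem:abm}
  Let $\eta_n$ consist of $k$ walls whose positions, divided by $n$,
  converge to distinct points, and suppose that the profiles converge to
  the step function $u$. Then the processes started from $\eta_n$ can be
  coupled with $U$ so that, for all $T,\eps>0$, the following holds with
  probability tending to one: $u^n_t(x)=U_t(x)$ whenever $t\leq T$ and
  $(x,t)$ is at distance more than $\eps$ from the traces of the
  annihilating Brownian motions.
\end{lemma}
\begin{proof}
  We use induction on $k$; the case $k\leq1$ is known. Fix a small
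  $\delta>0$, and run the process until two walls are within distance
  $\delta n$. Until then the walls are independent, and converge jointly
  to independent Brownian motions. As $\delta\to0$, the limiting time and
  positions approach those of the first Brownian collision, which almost
  surely involves exactly two particles. So, with probability tending to
  one as $n\to\infty$ and then $\delta\to0$, all the other gaps exceed
  $\delta^{1/8}n$.

  Consider the close pair on its own, and assume by symmetry that it
  bounds a negative stretch. Then $X\leq\delta n+C$ and $H=2\kappa$. Take
  $r=\delta^{2/3}n$. By Lemma~\ref{lem:sparse}, $\tau_r\leq\delta n^2$
  except with probability $O(\delta^{1/3})$. At time $\tau_r$, either no
  negative spin is left or $X\geq r/3$. By
  Proposition~\ref{prop:conservation} and Fatou's lemma, the latter has
  probability $O(\delta^{1/3})$.

  By the confinement bound, with probability tending to one, neither this
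  stretch nor any other wall advances by more than $\delta^{1/4}n$ during
  a time $\delta n^2$. In that case they do not interact. At the end of
  this period we are thus left with the other $k-2$ walls, each within
  $\delta^{1/4}n$ of where it was. Let $\delta$ tend to zero sufficiently
  slowly with $n$, and apply the strong Markov property and the induction
  hypothesis.
\end{proof}

\begin{proposition}
  \label{prop:invariance}
  Fix $M$, and let $\eta_n$ be random initial configurations that are
  constant on each side of $[-Mn,Mn]$. Suppose that $H(\eta_n)/n\to0$ and
  $u^n_0\to u$ in probability, for a deterministic $u$. Let $a_n\to a>0$
  and $b_n\to b>4a$, and set
  \begin{align*}
    P_n=\P{\sigma_t(v)=+1\text{ for all }t\in[a_nn^2,b_nn^2]}.
  \end{align*}
  Then
  \begin{align*}
    Q(u;a/2,2b)\leq\liminf_nP_n\leq\limsup_nP_n\leq Q(u;2a,b/2).
  \end{align*}
\end{proposition}
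\begin{proof}
  We first show that the profile does not jump at time zero:
  \begin{align}
    \label{eq:nojump}
    u^n_\eps\to u\text{ in probability, as $n\to\infty$ and then }
    \eps\to0.
  \end{align}
  Fix a bounded interval $I$ and a small $\delta>0$. Inside $nI$ choose
  disjoint intervals $I_j$ of $\lfloor\delta n\rfloor$ cells, covering
  all but $O(\delta n)$ of it. Let $\eta^j$ agree with $\eta_n$ on the
  cells of $I_j$ at distance at least $\delta^2n$ from its ends, and be
  $+1$ elsewhere. Run the process from each $\eta^j$ with the same marks.
  Stop it at time $\eps n^2$, or earlier if a negative spin appears in an
  end cell of $I_j$, and let $X_j$ be the value of $X$ at that time.

  The $j$th stopped process uses only the marks in $I_j$. So, given
  $\eta_n$, the $X_j$ are independent and lie in $[0,\delta n]$, and the
  variance of their sum is $O(\delta n^2)$. Since
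  $\sum_jH(\eta^j)\leq H(\eta_n)+O(1/\delta)$,
  Proposition~\ref{prop:conservation} gives
  \begin{align*}
    \frac1n\,\mathbb{E}\Big[\sum_jX_j\,\Big|\,\eta_n\Big]
    \geq\int_I(1-u)-O(\delta)-o(1),
  \end{align*}
  where the last term tends to zero in probability. For fixed $\delta$,
  the confinement bound shows that the probability that some process is
  stopped early vanishes as $n\to\infty$ and then $\eps\to0$. If none is,
  then by monotonicity $n\int_I(1-u^n_\eps)\geq\sum_jX_j$. By Chebyshev's
  inequality, and since $\delta$ is arbitrary, $\int_I(1-u^n_\eps)$ is
  asymptotically at least $\int_I(1-u)$. Exchanging the signs gives the
  opposite inequality, and~\eqref{eq:nojump} follows.

  Next, fix $\eps\in(0,a/2)$. We claim that
  \begin{align}
    \label{eq:markov}
    P_n-\E{Q(u^n_\eps;a-\eps,b-\eps)}\to0.
  \end{align}
  Let $\xi>0$. By the confinement bound there is an $M'$ such that the
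  time $\zeta$ associated with the interval $[-M'n,M'n]$ exceeds
  $\eps n^2$ with probability at least $1-\xi-o(1)$. By
  Lemma~\ref{lem:sparse}, if $r=\delta n$ and $\delta$ is small enough,
  then the event $\{\tau_r\leq\eps n^2/2,\ \tau_r<\zeta\}$ has
  probability at least $1-2\xi-o(1)$. On this event the configuration at
  time $\tau_r$ consists of boundedly many walls in $[-M'n-1,M'n+1]$,
  which are at least $\delta n/2$ apart.

  Given any subsequence, pass to a further one along which the indicator
  of this event, the time $\tau_r/n^2$, and the number, signs and
  rescaled positions of the walls converge jointly in distribution. By
  the strong Markov property and Lemma~\ref{lem:abm}, on this event the
  process after $\tau_r$ converges to annihilating Brownian motions $U$,
  started at a random time no later than $\eps/2$.

  Almost surely, either these Brownian motions stay at a positive
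  distance from $\{0\}\times[a,b]$, or one of them crosses the interior
  of this segment, in which case $U$ vanishes near some interior point of
  it. So the indicator of the event that defines $P_n$ converges to the
  indicator of the corresponding event for $U$. Jointly with this,
  $u^n_\eps\to U_\eps$. Given the past up to time $\eps$, the event for
  $U$ has probability $Q(U_\eps;a-\eps,b-\eps)$. By
  Lemma~\ref{lem:continuum}(a), the left side of~\eqref{eq:markov} is
  therefore at most $2\xi+o(1)$ in absolute value along the subsequence.
  This proves~\eqref{eq:markov}.

  Finally, $[2a,b/2]\subset[a-\eps,b-\eps]\subset[a/2,2b]$. The
  proposition follows from~\eqref{eq:nojump}, \eqref{eq:markov} and
  Lemma~\ref{lem:continuum}(a), on letting $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:persistence}}
\label{sec:exponent}

We return to i.i.d.\ initial spins. For $A>1$ let
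\begin{align*}
  q(A)=\E{\rho^{|\anc(1,A)|}}>0.
\end{align*}
This depends on the model only through $\rho$. By Brownian scaling,
$Q(\rho;a,b)=q(b/a)$.

Let $S$ be a finite union of bounded intervals. Consider the
configuration that equals $\sigma_{\log n}$ on $nS$ and has a fixed sign
elsewhere. By~\eqref{eq:energy-zero} its expected energy is $o(n)$. Its
profile converges in probability to $\rho$ on $S$: the mean converges
since $\rho(\log n)\to\rho$, and the variance of its integral over an
interval vanishes by finite speed. Hence
Proposition~\ref{prop:invariance} applies to the process started from
this configuration at time $\log n$.

\medskip\noindent\emph{The lower bound.}
Fix $A>4$. Take $S=[-M,M]$, with negative spins outside. By monotonicity
and Proposition~\ref{prop:invariance},
\begin{align*}
  \liminf_n\P{\sigma_t(v)=+1\text{ for all }t\in[n^2,An^2]}
  \geq Q(\rho1_S;1/2,2A).
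\end{align*}
As $M\to\infty$ the right side tends to $q(4A)$. By the Harris
inequality,
\begin{align*}
  \pi(A^k)\geq\pi(1)\prod_{j=0}^{k-1}
  \P{\sigma_t(v)=+1\text{ for all }t\in[A^j,A^{j+1}]},
\end{align*}
and every factor is positive. Since $\pi$ is monotone, the liminf of
$\log\pi(t)/\log t$ is at least $\log q(4A)/\log A$. As $A$ is
arbitrary,
\begin{align}
  \label{eq:lower}
  \liminf_{t\to\infty}\frac{\log\pi(t)}{\log t}
  \geq\limsup_{A\to\infty}\frac{\log q(A)}{\log A}.
\end{align}

\medskip\noindent\emph{The upper bound.}
Fix a large $A$, and let $K=(\log A)^{2/3}$ and $n_k=A^{k/2}$. Consider
the nested space-time boxes
\begin{align*}
  \Lambda_k=[-Kn_k,Kn_k]\times[0,n_k^2].
\end{align*}
Let $\sigma^k$ be the process, defined up to time $n_{k+1}^2$, that is
held at $+1$ inside $\Lambda_k$ and outside $\Lambda_{k+1}$, and that
elsewhere uses the same initial spins and marks as $\sigma$. By
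monotonicity $\sigma^k\geq\sigma$. The process $\sigma^k$ depends only on
the initial spins and marks in $\Lambda_{k+1}\setminus\Lambda_k$, and so
these processes are independent. Therefore
\begin{align}
  \label{eq:product}
  \pi(A^l)\leq\prod_{k=0}^{l-1}p_k,
\end{align}
where $p_k$ is the probability that $\sigma^k_t(v)=+1$ for all
$t\in[n_k^2,n_{k+1}^2]$.

To estimate $p_k$, write $n=n_k$ and let
\begin{align*}
  S=\{x:2K<|x|<K\sqrt A/2\}.
\end{align*}
Let $\hat\sigma$ be the unconstrained process started at time $\log n$
from $\sigma_{\log n}$ on $nS$, and from $+1$ elsewhere. By finite speed,
with probability $1-o(1)$ we have $\sigma^k=\sigma$ on $nS$ at time
$\log n$, and thus $\sigma^k\leq\hat\sigma$ at that time.
By~\eqref{eq:confinement}, except with probability $Ce^{-K^2/8}+o(1)$,
the process $\hat\sigma$ equals $+1$ at all the later space-time points
at which $\sigma^k$ is held at $+1$. When both events occur,
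$\sigma^k\leq\hat\sigma$ up to time $An^2$. So
Proposition~\ref{prop:invariance} gives
\begin{align*}
  \limsup_kp_k\leq Q(u;2,A/2)+Ce^{-K^2/8},
\end{align*}
where $u=\rho$ on $S$ and $u=1$ elsewhere.

Let $\anc=\anc(2,A/2)$ and $N=|\anc\cap[-2K,2K]|$. By
Lemma~\ref{lem:continuum}(b),
\begin{align*}
  Q(u;2,A/2)\leq\E{\rho^{|\anc|}\rho^{-N}}+2e^{-K^2/4}.
\end{align*}
Fix $s>1$. Since $\rho<1$, H\"older's inequality and
Lemma~\ref{lem:continuum}(c) give
\begin{align*}
  \E{\rho^{|\anc|}\rho^{-N}}
  \leq\E{\rho^{|\anc|}}^{1-1/s}\E{\rho^{-sN}}^{1/s}
  \leq q(A/4)^{1-1/s}\exp(4\rho^{-s}K).
\end{align*}
Substituting into~\eqref{eq:product}, we obtain
\begin{align*}
  \limsup_{t\to\infty}\frac{\log\pi(t)}{\log t}
  \leq\frac{\log\big(q(A/4)^{1-1/s}\exp(4\rho^{-s}K)
    +Ce^{-K^2/8}\big)}{\log A}.
\end{align*}
Now $K/\log A\to0$ and $K^2/\log A\to\infty$. Letting $A\to\infty$ and
then $s\to\infty$, we conclude that
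\begin{align}
  \label{eq:upper}
  \limsup_{t\to\infty}\frac{\log\pi(t)}{\log t}
  \leq\liminf_{A\to\infty}\frac{\log q(A)}{\log A}.
\end{align}

\medskip
By~\eqref{eq:lower} and~\eqref{eq:upper}, the limits of
$\log\pi(t)/\log t$ and of $\log q(A)/\log A$ both exist and are equal.
The second depends only on $\rho$, which proves the first assertion of
the theorem.

The nearest neighbor chain has the shrink property. With $\lambda=1/2$
its dynamics is the voter model, which preserves the density. If we start
it from density $\rho$, it therefore has the same exponent as $G$, and by
Theorem~\ref{thm:dhp} that exponent is $\theta(\rho)$. This proves
Theorem~\ref{thm:persistence}.

\end{document}
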